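\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\W}{\mathcal{W}}
\newcommand{\loc}{\operatorname{loc}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title[Commutation of Sobolev flows: sharp exponents]{Commutation of flows of Sobolev vector fields: the sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

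\begin{document}

\begin{abstract}
The flows of two smooth vector fields commute when their Lie bracket vanishes. We show that, in every dimension $d\ge2$, this extends to a $W^{1,p_1}$ and a $W^{1,p_2}$ vector field with bounded divergence if and only if $1/p_1+1/p_2\le1$. The fields need not be bounded, and if the inequality is strict the bounds on the divergence can be replaced by the mere existence of regular Lagrangian flows. For conjugate exponents we prove a weak type version and a stability estimate with the optimal rate. In dimension $d\ge3$ the counterexamples can be taken H\"older continuous with any exponent less than one. For bounded fields in the plane, instead, the exact condition is $\max\{p_1,p_2\}\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

The usual proof of the Frobenius theorem rests on the fact that the flows $F^1$, $F^2$ of two smooth vector fields $V^1$, $V^2$ on $\R^d$ satisfy
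\begin{equation}\label{eq_comm}
F^2_t\circ F^1_s=F^1_s\circ F^2_t\quad\text{for all $s,t\in\R$,}
\end{equation}
provided that
\begin{equation}\label{eq_bracket}
[V^1,V^2]:=DV^2\,V^1-DV^1\,V^2=0.
\end{equation}
Both conditions keep a meaning when $V^1\in W^{1,p_1}_{\loc}$ and $V^2\in W^{1,p_2}_{\loc}$, if the equalities are read almost everywhere and $F^i$ are the regular Lagrangian flows of \cite{DL,Amb}. For which pairs $(p_1,p_2)$ does \eqref{eq_bracket} still imply \eqref{eq_comm}?

Rampazzo and Sussmann \cite{RS} proved the implication for two Lipschitz fields. Rigoni, Stepanov and Trevisan \cite{RST} showed that it suffices for one field to be Lipschitz, the other being Sobolev and having a unique regular Lagrangian flow; see \cite{Bon} for an extension to currents. For bounded Sobolev fields with bounded divergence, Colombo and Tione \cite{CT} proved that \eqref{eq_comm} is equivalent to \eqref{eq_bracket} together with a directional differentiability of one flow. In the plane, Rebucci and Zizza \cite{RZ} removed the latter condition when both fields are continuous. The strongest result known to us in general dimension is the recent one of Bianchini and Talamini \cite{BT}: for bounded fields with bounded divergence and \emph{equal} exponents $p_1=p_2=p$, the implication holds for $p\ge2$ and fails for $p<2$. These results do not decide the region $p_1<2\le p_2<\infty$, where one may hope that extra regularity of one field makes up for the roughness of the other.

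We answer the question for all pairs of exponents. For fields with bounded divergence and at most linear growth at infinity the answer is as follows.
\begin{itemize}
\item[(a)] In every dimension $d\ge2$ the implication holds if and only if
\begin{equation}\label{eq_range}
\frac1{p_1}+\frac1{p_2}\le1
\end{equation}
(Theorem~\ref{thm_main} and Example~\ref{ex_plane}).
\item[(b)] For $d\ge3$ the range is still \eqref{eq_range} if the fields are required to be bounded, or even of class $C^{0,\alpha}$ for a given $\alpha<1$ (Example~\ref{ex_holder}). In particular the theorem of \cite{RZ} is false outside the plane.
\item[(c)] For bounded fields in the plane the range is larger: it is $\max\{p_1,p_2\}\ge2$. Continuity of just one of the two fields is also enough there (Theorem~\ref{thm_plane}).
\end{itemize}
When \eqref{eq_range} is strict we need no bound on the divergences, and assume only that the flows exist, as in \cite{RST}. We do not know whether the same is true when equality holds and both exponents are finite.

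For conjugate exponents we prove two more precise statements. If $DV^i$ belongs only to weak $L^{p_i}$, the measure of the set where \eqref{eq_comm} fails is at most a constant times $|st|$ times the product of the asymptotic weak norms (Theorem~\ref{thm_weak}). If the bracket has $L^1$ norm $\beta$, then \eqref{eq_comm} holds up to an error $\sqrt\beta$ outside a set of measure $O(1/\log(1/\beta))$, and this rate is optimal (Theorem~\ref{thm_quant}). An estimate of this kind was sought in \cite{CT}. An explicit rate was found in \cite{BT} for $p_1=p_2>2$; the one given here is new already for $p_1=p_2=2$.

The main difficulty is that a Sobolev flow can amplify small errors by a factor which is not integrable. We handle it with the scheme of Bianchini and Talamini \cite{BT}. The rectangle $[0,s]\times[0,t]$ is subdivided dyadically, errors are transported by the two-point estimate of Crippa and De Lellis \cite{CDL}, and a small exponential loss in the number of generations is absorbed by a power gain at the last one. We modify this scheme in three ways. The rectangles are anisotropic, with sides $2^{-k/p_1}$ and $2^{-k/p_2}$. The power gain comes from the bracket of the mollified fields, which requires no boundedness. Finally, rectangles with large amplification are not discarded: we only control their average contribution per generation, and this is what reaches the weak spaces and the optimal rate.

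The counterexamples start from the double cover of the plane, which goes back to Nelson \cite{Nel} and is the example of \cite{BT}. We first make it anisotropic, at the price of one field becoming unbounded. In $\R^3$ we then restore boundedness and gain continuity by folding the singular line into a nearly space-filling curve, in the spirit of Whitney's example \cite{Whi}.

\section{Notation and preliminaries}

\subsection{General notation}
We write $\Leb$ for the Lebesgue measure, $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $|\cdot|$ for the Euclidean and operator norms. The symbol $A\lesssim B$ means $A\le CB$ with $C$ independent of the parameters that are being varied (such as $k$, $m$, $n$, $\delta$). For $0<\delta\le1$ we put $f_\delta:=f*\rho_\delta$, where $\rho\ge0$ is a standard mollifier supported in $B_1$. The push-forward of a vector field by a diffeomorphism is $\phi_*V:=(D\phi\,V)\circ\phi^{-1}$.

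\subsection{Weak spaces and maximal functions}
For $f\in L^{p,\infty}_{\loc}(\R^d)$ we set
\[
\kappa_p(f):=\sup_{R>0}\,\limsup_{\lambda\to\infty}\lambda\,\Leb(\{x\in B_R\colon|f(x)|>\lambda\})^{1/p}.
\]
This number vanishes if $f\in L^p_{\loc}$, or more generally if $f$ is in a Lorentz space $L^{p,r}_{\loc}$ with $r<\infty$. The maximal function $f^*$ satisfies $\|f^*\|_p\lesssim\|f\|_p$ for $p>1$, and
\begin{equation}\label{eq_weak11}
\Leb(\{f^*>\lambda\})\le\frac{C_d}\lambda\int(|f|-\lambda/2)_+\,dx.
\end{equation}
If $V\in W^{1,1}_{\loc}$, $U$ is a ball and $U'$ is a sufficiently larger concentric ball (or if $U=U'=\R^d$), then by \cite{BH} the function $g:=c_d(|DV|\mathbf 1_{U'})^*$ satisfies
\begin{equation}\label{eq_twopoint}
|V(x)-V(y)|\le(g(x)+g(y))|x-y|
\end{equation}
for all $x,y$ in the $2$-neighbourhood of $U$, outside a negligible set. By convolution, \eqref{eq_twopoint} holds for $V_\delta$, $g_\delta$ and all $x,y\in U$. In particular $|DV_\delta|\le2g_\delta$ on $U$.

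\subsection{Regular Lagrangian flows}
\begin{definition}
A Borel map $F\colon\R\times\R^d\to\R^d$ is a regular Lagrangian flow of $V$ if
\begin{itemize}
\item[(i)] for a.e.\ $x$ the curve $t\mapsto F_t(x)$ is a locally absolutely continuous solution of $\dot y=V(y)$, $y(0)=x$;
\item[(ii)] $F$ has bounded compression: for every $T>0$ there is $C_T$ such that $F_{t\#}\Leb\le C_T\Leb$ for $|t|\le T$.
\end{itemize}
Two such flows commute if for all $s,t\in\R$ the equality \eqref{eq_comm} holds a.e.
\end{definition}

Our growth condition concerns only the behaviour at infinity:
\begin{equation}\label{eq_growth}
|V(x)|\le C(1+|x|)\quad\text{for a.e.\ $x$ outside a bounded set.}
\end{equation}
Let $V\in W^{1,1}_{\loc}$ have bounded divergence, and either satisfy \eqref{eq_growth} or belong to some $L^p(\R^d)$. By \cite{DL,Amb}, $V$ has a unique regular Lagrangian flow, $C_T=e^{T\|\div V\|_\infty}$, and $F_{t+s}=F_t\circ F_s$ a.e. Moreover, the flows of $V_\delta$ converge to $F$ locally in measure as $\delta\to0$. By Lusin's theorem and bounded compression, compositions of such flows converge as well.

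If $V\in W^{1,p}_{\loc}$ with $p>1$ has a regular Lagrangian flow, then uniqueness and the group property hold with no assumption on the divergence. Indeed, by \eqref{eq_twopoint} and Gronwall's lemma, two families of integral curves with bounded compression and the same initial points coincide a.e.

\subsection{The setting}\label{sec_setting}
We measure the failure of \eqref{eq_comm} by
\[
E_{s,t}(x):=|F^2_t(F^1_s(x))-F^1_s(F^2_t(x))|.
\]
The flow of $V^i_\delta$ is denoted by $F^{i,\delta}$, and the corresponding defect by $E^\delta_{s,t}$. Changing the signs of the fields, we may always assume $s,t>0$. When the divergences are bounded we write
\[
\vartheta:=\exp(|s|\,\|\div V^1\|_\infty+|t|\,\|\div V^2\|_\infty).
\]

We treat two cases together. In the \emph{local case} both fields satisfy \eqref{eq_growth}. Given a ball $K$, Gronwall's lemma provides a ball $U$, independent of $\delta$, containing the paths that start in $K$ and follow the flows $F^i$ or $F^{i,\delta}$ for a total time at most $s+t$. In the \emph{global case} $V^i\in W^{1,p_i}(\R^d;\R^d)$ with $p_i<\infty$, and $K=U=\R^d$. In both cases $U'$ and $g^i$ are associated with $U$ and $V^i$ as in \eqref{eq_twopoint}, and
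\begin{equation}\label{eq_Lambda}
\Lambda_\delta:=\max_i\,\sup_U|DV^i_\delta|\lesssim\delta^{-d}.
\end{equation}

\subsection{Subdivisions}\label{sec_subdiv}
A \emph{subdivision} of $(s,t)$ is a sequence $(s_k,t_k)_{k\ge0}$ starting at $(s,t)$, in which each pair is obtained from the previous one by halving exactly one entry. For conjugate exponents $q_1,q_2\in(1,\infty)$ an example is
\begin{equation}\label{eq_subdiv}
s_k:=2^{-\lfloor k/q_1\rfloor}s,\qquad t_k:=2^{-\lceil k/q_2\rceil}t.
\end{equation}

Fix $\delta$ and a subdivision. If $s_k$ is the entry being halved, put $S_k:=F^{1,\delta}_{s_{k+1}}$ and $T_k:=F^{2,\delta}_{t_k}$. Otherwise put $S_k:=F^{2,\delta}_{t_{k+1}}$ and $T_k:=F^{1,\delta}_{s_k}$. The compositions
\[
T_kS_kS_k,\qquad S_kT_kS_k,\qquad S_kS_kT_k
\]
define three \emph{paths of level $k$} issuing from a point $y$, each made of three arcs. We integrate $g^i_\delta$ in time over each arc of $V^i_\delta$, and call $\Gamma_k(y)$ the sum of these nine integrals. For $m\le k$, let $\W_{m,k}$ be the family of the $2^{k-m}$ compositions $S_{k-1}^{j_{k-1}}\cdots S_m^{j_m}$ with $j_m,\dots,j_{k-1}\in\{0,1\}$.

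\section{Vanishing Lie bracket does not imply commutativity beyond conjugate exponents}

\begin{example}\label{ex_plane}
Let $p_1,p_2\in(1,\infty)$ be conjugate. We construct divergence free fields in $W^{1,1}_{\loc}(\R^2;\R^2)$, bounded at infinity, with $DV^i\in L^{p_i,\infty}$ and $[V^1,V^2]=0$, whose flows do not commute.

Choose smooth functions $a_1,a_2\colon(0,\infty)\to(0,2)$ with $a_1+a_2=2$, such that $a_i=2/p_i$ on $(0,1]$ and $a_i=1$ on $[2,\infty)$. Set
\[
A_i(r):=\frac1{\sqrt2}\exp\int_1^r\frac{a_i(\varrho)}\varrho\,d\varrho,
\]
so that $A_1A_2=r^2/2$. Define $\omega=\omega(r,\theta)$ by
\[
\theta=\frac\omega2+\frac{a_1(r)-a_2(r)}8\sin2\omega.
\]
The derivative of the right-hand side in $\omega$ is $\frac12(a_1\cos^2\omega+a_2\sin^2\omega)>0$. Hence $\omega$ is smooth, and $\omega(r,\theta+\pi)=\omega(r,\theta)+2\pi$. Let
\[
\Pi(r\cos\theta,r\sin\theta):=(A_1(r)\cos\omega,\,A_2(r)\sin\omega).
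\]

{\sc Claim 1}. The map $\Pi$ is an area preserving double covering of $\R^2\setminus\{0\}$, with $\Pi(-x)=\Pi(x)$. Indeed, the ellipses with semiaxes $A_1(r)$, $A_2(r)$ foliate the punctured plane, and
\[
d\Pi_1\wedge d\Pi_2=\frac r2(a_1\cos^2\omega+a_2\sin^2\omega)\,dr\wedge d\omega=r\,dr\wedge d\theta.
\]

{\sc Claim 2}. The fields $V^i:=(D\Pi)^{-1}e_i$, that is,
\[
V^1=(\partial_2\Pi_2,-\partial_1\Pi_2),\qquad V^2=(-\partial_2\Pi_1,\partial_1\Pi_1),
\]
have the stated regularity. Away from the origin they are smooth, divergence free and have zero bracket, being lifts of constant fields. Outside $B_2$ they are homogeneous of degree $0$. In $B_1$ the function $\Pi_j$ is homogeneous of degree $2/p_j$, so that
\begin{equation}\label{eq_hom}
V^i(\lambda x)=\lambda^{1-2/p_i}V^i(x)\quad\text{for $0<|x|\le1$ and $0<\lambda\le1$.}
\end{equation}
Since $2/p_i<2$, it follows that $V^i\in W^{1,1}_{\loc}$ and $DV^i\in L^{p_i,\infty}$. In particular $V^i\in W^{1,q}_{\loc}$ for $1\le q<p_i$.

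{\sc Claim 3}. The set $\{E_{s,t}\neq0\}$ has measure $2|st|$. In fact, if $\Pi(x)$ is not on a coordinate axis, then $t\mapsto F^i_t(x)$ is the lift of the line $\Pi(x)+te_i$, and these flows preserve area. The two compositions in \eqref{eq_comm} are the endpoints of the lifts of the two halves of the boundary of the rectangle $\Pi(x)+[0,s]\times[0,t]$. They lie on different sheets exactly when the rectangle surrounds the origin.

For $p_1=p_2=2$ the fields are bounded, and this is the example of \cite{BT}.
\end{example}

\begin{remark}\label{rm_compact}
Adding dummy variables gives examples in every dimension $d\ge2$. They can be made compactly supported, with bounded divergence. To do so, push $V^i$ forward by a radial diffeomorphism of $\R^2$ onto $B_4$ which is the identity on $B_2$ and is given by $\varrho=4-1/r$ for large $r$. Near $\partial B_4$ the new fields have the form $(4-\varrho)^2a(\theta)\partial_\varrho+(4-\varrho)b(\theta)\partial_\theta$, so their extensions by zero are Lipschitz there. If $d>2$, multiply both fields by a cutoff function of the dummy variables. The bracket still vanishes.
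\end{remark}

\begin{example}\label{ex_holder}
Let $q_1,q_2\ge1$ satisfy $1/q_1+1/q_2>1$, and let $\alpha\in(0,1)$. We construct bounded, divergence free fields $\tilde V^i\in W^{1,q_i}_{\loc}\cap C^{0,\alpha}(\R^3;\R^3)$ with vanishing bracket, whose flows do not commute.

Choose conjugate exponents $p_i\in(q_i,\infty)$. Write points of $\R^3$ as $(w,z)\in\R^2\times\R$, and let $W^i(w,z):=(V^i(w),0)$, with $V^i$ as in Example~\ref{ex_plane}. Let $Z:=\{|w|\le1\}$. Apply Lemma~\ref{lm_tube} with $A:=4/(1-\alpha)$. It gives an absolute constant $Q$, numbers $\mu$, $N$, $\ell$, the linear map $\Xi(w,z)=(\mu w,z/N)$, and diffeomorphisms $\phi$ and $\psi=\phi\circ\Xi$. We take $\mu$ so small that $Q\mu<1$ and
\begin{equation}\label{eq_mu}
Q^{2q_i}\mu^{2-2q_i/p_i}<1\quad\text{for $i=1,2$.}
\end{equation}
Since $\ell^{1-\alpha}\le\mu^4$, we also have
\begin{equation}\label{eq_ell}
Q^2\mu^{-2}\ell\le\ell^\alpha<1.
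\end{equation}
The tubes $Z_k:=\psi^k(Z)$ are closed and nested. Let $Z_\infty$ be their intersection.

{\sc Claim 1}. The maps $\Theta_k:=\psi^k\circ\Xi^{-k}$ converge to a volume preserving diffeomorphism $\Theta$ of $\{w\neq0\}$ onto $\R^3\setminus Z_\infty$. Indeed, each $\Theta_k$ preserves volume, commutes with the translation by $e_3$, and maps $\{|w|\le\mu^k\}$ onto $Z_k$. Furthermore
\[
\Theta_{k+1}=\psi^k\circ\phi\circ\Xi^{-k}
\]
coincides with $\Theta_k$ on $\{|w|\ge\mu^k\}$. It also follows that $Z_k$ has volume $\pi\mu^{2k}$ per period, so $Z_\infty$ is negligible.

We define $\tilde V^i:=\Theta_*W^i$ outside $Z_\infty$, and $\tilde V^i:=0$ on $Z_\infty$. Outside $Z$ one has $\tilde V^i=W^i$, which is bounded there together with its derivative.

{\sc Claim 2}. On $Z_k\setminus Z_{k+1}$,
\begin{equation}\label{eq_tildeV}
|\tilde V^i|\lesssim(Q\ell\mu^{-2/p_i})^k\le\ell^{\alpha k},\qquad|D\tilde V^i|\lesssim(Q^2\mu^{-2/p_i})^k\le\ell^{(\alpha-1)k}.
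\end{equation}
In fact, on this set \eqref{eq_hom} gives $\tilde V^i=\mu^{-2k/p_i}(\psi^k)_*(\phi_*W^i)$. The field $\phi_*W^i$ is smooth and periodic, hence bounded in $C^1$, on the closure of $Z\setminus Z_1$. On $Z$ we have $|D\psi^k|\le(Q\ell)^k$ and $|(D\psi^k)^{-1}|\le(Q/\ell)^k$. Since $Q\ell<1$, the chain rule also gives
\[
|D^2\psi^k|\le\sup_Z|D^2\psi|\sum_{j=0}^{k-1}(Q\ell)^{k-1-j}(Q\ell)^{2j}\lesssim(Q\ell)^k.
\]
These bounds and \eqref{eq_ell} prove \eqref{eq_tildeV}.

{\sc Claim 3}. One has $\tilde V^i\in C^{0,\alpha}\cap W^{1,q_i}_{\loc}$. By \eqref{eq_tildeV} the field is bounded and continuous. Let $\ell^{k+1}<|x-y|\le\ell^k$. If the segment $[x,y]$ meets $Z_k$, use the first bound in \eqref{eq_tildeV} at its first and last points in $Z_k$. On the parts of the segment before and after these points, or on the whole segment if it misses $Z_k$, use the second bound. This gives $|\tilde V^i(x)-\tilde V^i(y)|\lesssim\ell^{\alpha k}\lesssim|x-y|^\alpha$.

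Next, by \eqref{eq_tildeV} and \eqref{eq_mu}, the integral of $|D\tilde V^i|^{q_i}$ over one period of $Z\setminus Z_\infty$ is at most a constant times $\sum_k(Q^{2q_i}\mu^{2-2q_i/p_i})^k<\infty$. If $f$ is a component of $\tilde V^i$, the truncations $\operatorname{sign}(f)(|f|-\eta)_+$ vanish near $Z_\infty$. They are therefore locally Lipschitz and bounded in $W^{1,q_i}_{\loc}$, and they converge to $f$ in this space as $\eta\to0$.

{\sc Claim 4}. The divergences and the bracket of the fields $\tilde V^i$ vanish outside $Z_\infty$, hence a.e. Their regular Lagrangian flows are $\Theta\circ(F^i_t\times\mathrm{id})\circ\Theta^{-1}$. By Example~\ref{ex_plane} these do not commute for any $s,t\neq0$.
\end{example}

\section{Vanishing Lie bracket and commutativity up to conjugate exponents}

\begin{theorem}\label{thm_main}
Let $p_1,p_2\in[1,\infty]$, and let $V^i\in W^{1,p_i}_{\loc}(\R^d;\R^d)$ satisfy $[V^1,V^2]=0$ a.e. Suppose either that both fields satisfy \eqref{eq_growth}, or that $p_i<\infty$ and $V^i\in W^{1,p_i}(\R^d;\R^d)$ for $i=1,2$. Then their regular Lagrangian flows commute in each of the following cases:
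\begin{itemize}
\item[(i)] $1/p_1+1/p_2<1$, and both fields admit a regular Lagrangian flow;
\item[(ii)] $1/p_1+1/p_2=1$, and both fields have bounded divergence.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
In the local case we may lower the exponents, so we assume $1<p_i<\infty$. Choose conjugate exponents $q_i\in(1,p_i)$ and $\gamma>0$ with $p_i(1/q_i-\gamma)\ge1+\gamma$. We use the subdivision \eqref{eq_subdiv}. The main claim is that, for $K$ as in Section~\ref{sec_setting},
\begin{equation}\label{eq_claim}
\Leb(\{x\in K\colon E_{s_m,t_m}(x)\neq0\})\lesssim2^{-(1+\gamma)m}.
\end{equation}
The mollified flows need not have uniformly bounded compression. We shall instead use Liouville's formula along individual paths, together with the bound $|\div V^i_\delta|\le2d\,g^i_\delta$ on $U$.

\emph{Step 1: Bad points of level $k$.}
Put $\eta:=2^{-\gamma k}$. Let $N_k$ be the set of those $y$ whose three paths of level $k$ stay in $U$ and for which $\Gamma_k(y)>\eta$. If $y\in N_k$, one of the three paths contributes more than $\eta/3$ to $\Gamma_k(y)$. Write it as $\tau\mapsto P_\tau(y)$, where the $P_\tau$ are diffeomorphisms, and stop it when its contribution reaches $\eta/3$. Up to that time $\det DP_\tau(y)\ge e^{-2d}$.

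On the stopped path, the arcs of one of the two fields contribute at least $\eta/6$. If this field is $V^1_\delta$, H\"older's inequality gives
\[
(\eta/6)^{p_1}\le s_k^{p_1-1}\int g^1_\delta(P_\tau(y))^{p_1}\,d\tau,
\]
the integral being taken over these arcs. The other case is analogous. Integrating in $y$ and changing variables, we get
\[
\Leb(N_k)\lesssim(s_k/\eta)^{p_1}\|g^1\|_{p_1}^{p_1}+(t_k/\eta)^{p_2}\|g^2\|_{p_2}^{p_2}\lesssim2^{-(1+\gamma)k}.
\]

\emph{Step 2: The mollified flows.}
Take $n>m$ with $\Lambda_\delta(s_n+t_n)\le1$. Let $H$ be the set of $x\in K$ such that $w(x)\notin N_k$ for all $m\le k<n$ and all $w\in\W_{m,k}$. Suppose that $x$ meets this requirement at all levels below some $k\le n$. Since $S_j$ is the first arc of a path of level $j$, every $w\in\W_{m,k}$ then satisfies
\[
\det Dw(x)\ge c:=\exp\Big(-2d\sum_{j\ge0}2^{-\gamma j}\Big).
\]
Sorting the points of $K\setminus H$ by the first level at which they fail, we obtain
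\[
\Leb(K\setminus H)\le c^{-1}\sum_{k\ge m}2^{k-m}\Leb(N_k)\lesssim2^{-(1+\gamma)m}.
\]
On $H$ the exponential factor in Proposition~\ref{prop_tree} is bounded by a constant. The maps $F^{2,\delta}_\tau\circ F^{1,\delta}_\sigma\circ w$ appearing there have Jacobian at least $ce^{-d}$ on $H$. With $1/r=1/p_1+1/p_2$, Minkowski's inequality and Lemma~\ref{lm_bracket} give
\[
\|E^\delta_{s_m,t_m}\|_{L^r(H)}\lesssim\|[V^1_\delta,V^2_\delta]\|_{L^r(U)}\lesssim\delta.
\]

\emph{Step 3: Removing the mollification.}
Apply Lemma~\ref{lm_compare} to the two compositions that define $E_{s_m,t_m}$. For $x\in H$ the integral of $g_\delta$ along $z_\delta$ is at most $\Gamma_m(x)\le1$. Hence, for every $\eps>0$, the measure of $\{x\in H\colon|E_{s_m,t_m}-E^\delta_{s_m,t_m}|>\eps\}$ tends to zero with $\delta$. Together with Step~2, this proves \eqref{eq_claim}.

\emph{Step 4: Conclusion.}
Fix a ball $K_0$. Choose $K$ containing $F^2_\tau(F^1_\sigma(x))$ for a.e.\ $x\in K_0$ whenever $0\le\sigma\le s$ and $0\le\tau\le t$. These compositions have uniformly bounded compression. The rectangle $[0,s]\times[0,t]$ is tiled by $2^m$ copies of $[0,s_m]\times[0,t_m]$. By Lemma~\ref{lm_swap} and \eqref{eq_claim},
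\[
\Leb(\{x\in K_0\colon E_{s,t}(x)\neq0\})\lesssim2^m\,2^{-(1+\gamma)m},
\]
and we let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of (ii)]
If $1<p_i<\infty$, the local case is contained in Theorem~\ref{thm_weak} below, and the global case follows from Theorem~\ref{thm_quant} by letting $\beta\to0$.

There remains the local case with, say, $p_1=1$ and $p_2=\infty$, which is a variant of the theorem of \cite{RST}. Here $DV^2_\delta$ is bounded on $U$ uniformly in $\delta$. Put $X^\delta_\sigma:=F^{2,\delta}_t\circ F^{1,\delta}_\sigma$. By \eqref{eq_push} and Lemma~\ref{lm_bracket},
\[
\int_K\Big|X^\delta_s-X^\delta_0-\int_0^sV^1_\delta(X^\delta_\sigma)\,d\sigma\Big|\,dx\lesssim\|[V^1_\delta,V^2_\delta]\|_{L^1(U)}\lesssim\delta.
\]
The same holds for $s<0$. Bounded compression allows us to pass to the limit. Thus for a.e.\ $x$ the continuous curve $\sigma\mapsto F^2_t(F^1_\sigma(x))$ is an integral curve of $V^1$. Therefore $F^2_t\circ F^1_\sigma\circ F^2_{-t}$ is a regular Lagrangian flow of $V^1$, and by uniqueness it equals $F^1_\sigma$.
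\end{proof}

The next theorem shows that in (ii) it is enough for one derivative to lie in $L^{p_1,r}_{\loc}$ for some $r<\infty$, and the other in $L^{p_2,\infty}_{\loc}$. By Example~\ref{ex_plane}, one cannot take $r=\infty$, nor improve the factor $|st|$.

\begin{theorem}\label{thm_weak}
Let $p_1,p_2\in(1,\infty)$ be conjugate. Let $V^i\in W^{1,1}_{\loc}(\R^d;\R^d)$ satisfy \eqref{eq_growth}, with $\div V^i\in L^\infty$, $DV^i\in L^{p_i,\infty}_{\loc}$ and $[V^1,V^2]=0$ a.e. Then for all $s,t\in\R$
\[
\Leb(\{E_{s,t}\neq0\})\le C(d,p_1)\,\vartheta\,|st|\,\kappa_{p_1}(DV^1)\,\kappa_{p_2}(DV^2),
\]
with the convention $0\cdot\infty=0$.
\end{theorem}

\begin{proof}
Fix a ball $K$ and numbers
\[
b_i>\limsup_{\lambda\to\infty}\lambda\,\Leb(\{x\in U'\colon|DV^i|>\lambda\})^{1/p_i}.
\]
In this proof $C$ depends only on $d$ and $p_1$, and $P:=\max\{p_1,p_2\}$.

\emph{Step 1: Choice of the subdivision.}
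The integral $\int(g^i-\lambda)_+\,dx$ is finite for all $\lambda>0$, because $g^i\in L^q(\R^d)$ for some $q>1$. By \eqref{eq_weak11}, for large $\lambda$,
\begin{equation}\label{eq_tail}
\int(g^i-\lambda)_+\,dx\le Cb_i^{p_i}\lambda^{1-p_i}.
\end{equation}
Write $u_k:=(b_1s_k)^{p_1}$ and $v_k:=(b_2t_k)^{p_2}$. We define a subdivision by halving $s_k$ when $u_k\ge v_k$, and $t_k$ otherwise. After finitely many steps the ratio $u_k/v_k$ enters $[2^{-P},2^P]$ and stays there. Since $u_k^{1/p_1}v_k^{1/p_2}=b_1b_2st\,2^{-k}$, for large $k$ we have
\begin{equation}\label{eq_uv}
u_k,\ v_k\le2^Pb_1b_2st\,2^{-k}.
\end{equation}
In particular $s_k+t_k\lesssim2^{-k/P}$.

\emph{Step 2: Estimate of the mollified defect.}
Let $c:=(\log2)/(8dP)$, $\delta:=e^{-4cn}$ and $\eps:=c/27$. By \eqref{eq_Lambda} we have $\Lambda_\delta\lesssim2^{n/(2P)}$, so $\Lambda_\delta(s_n+t_n)\le1$ for large $n$. Corollary~\ref{cor_tree} gives
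\[
E^\delta_{s,t}\le\exp(1+cn/3+\Sigma)\,I\quad\text{on $K$.}
\]
By Lemma~\ref{lm_bracket}, $\int_KI\lesssim\delta^{1/2}=e^{-2cn}$. By \eqref{eq_tail} and \eqref{eq_uv}, for large $k$,
\[
2^k\int\big[(s_kg^1-\eps)_++(t_kg^2-\eps)_+\big]\,dx\le C2^k(u_k+v_k)\le Cb_1b_2st.
\]
Hence $\int_K\Sigma\le C\vartheta\,b_1b_2st\,n+O(1)$ as $n\to\infty$.

\emph{Step 3: Conclusion.}
By Chebyshev's inequality, the set $\{\Sigma>cn/3\}\cup\{I>e^{-cn}\}$ has measure at most $C\vartheta\,b_1b_2st+o(1)$. On the rest of $K$ we have $E^\delta_{s,t}\le e^{1-cn/3}$. Since $E^\delta_{s,t}\to E_{s,t}$ in measure on $K$,
\[
\Leb(\{x\in K\colon E_{s,t}(x)\neq0\})\le C\vartheta\,b_1b_2st.
\]
Now let each $b_i$ decrease to its lower bound, which is finite and at most $\kappa_{p_i}(DV^i)$, and then let $K$ increase to $\R^d$.
\end{proof}

We also give a quantitative version, in which the bracket is only assumed to be small.

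\begin{theorem}\label{thm_quant}
Let $p_1,p_2\in(1,\infty)$ be conjugate and $M,T>0$. There are $C,\beta_0>0$, depending only on $d,p_1,M,T$, with the following property. If $V^i\in W^{1,p_i}(\R^d;\R^d)$ satisfy
\[
\|DV^i\|_{p_i}\le M,\qquad\|\div V^i\|_\infty\le M,\qquad\|[V^1,V^2]\|_1\le\beta,
\]
where $0<\beta\le\beta_0$, then for $|s|,|t|\le T$
\[
\Leb(\{E_{s,t}>\sqrt\beta\})\le\frac C{\log(1/\beta)}.
\]
\end{theorem}

\begin{proof}
All implicit constants depend only on $d,p_1,M,T$. Put $h:=\log(1/\beta)$ and $\delta:=\beta$, and use the subdivision \eqref{eq_subdiv} with $q_i=p_i$. By \eqref{eq_Lambda} there is $n\lesssim h$ with $\Lambda_\delta(s_n+t_n)\le1$. Choose $\eps>0$, depending only on $d,p_1,M,T$, such that $9\eps n\le h/8$.

For $a\ge0$ and $p>1$, summing a geometric series gives
\[
\sum_{k\ge0}2^k(2^{-k/p}a-\eps)_+\le C_p\,\eps^{1-p}a^p.
\]
Therefore the function $\Sigma$ of Corollary~\ref{cor_tree} satisfies $\int\Sigma\lesssim\|g^1\|_{p_1}^{p_1}+\|g^2\|_{p_2}^{p_2}\lesssim1$. By Lemma~\ref{lm_bracket}, $\int I\lesssim\beta$. The set $\{\Sigma>h/8\}\cup\{I>\beta^{7/8}\}$ thus has measure $\lesssim1/h$, and outside it $E^\delta_{s,t}\le e\beta^{5/8}$.

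In Lemma~\ref{lm_compare}, outside a further set of measure $\lesssim1/h$, the exponent is at most $h/4$ and the last factor is at most $\beta^{7/8}$, for both compositions. Outside all these sets $E_{s,t}\le(e+2)\beta^{5/8}$, which is at most $\sqrt\beta$ for small $\beta$.
\end{proof}

\begin{remark}
The rate $1/\log(1/\beta)$ is optimal for every $d\ge2$ and every pair of conjugate exponents. Take the fields of Remark~\ref{rm_compact}. In the formulas for $V^i$ near the origin of the plane, replace $\Pi(x)$ by $\zeta(x/r)\Pi(x)$, where $\zeta$ is smooth, vanishes near $0$ and equals $1$ outside $B_1$. As $r\to0$ the divergences stay bounded, while by \eqref{eq_hom}
\[
\|DV^i\|_{p_i}^{p_i}\lesssim\log(1/r),\qquad\|[V^1,V^2]\|_1\lesssim r.
\]
For fixed small $s,t>0$ we still have $E_{s,t}\ge c>0$ on a fixed set of positive measure, made of points whose paths stay away from the singular set. Now pass to the fields $\lambda V^i(x/\lambda)$ with $\lambda^d=1/\log(1/r)$. For small $r$ they satisfy the hypotheses of Theorem~\ref{thm_quant} with a fixed $M$ and $\beta=r$. Yet $E_{s,t}\ge c\lambda>\sqrt\beta$ on a set of measure comparable to $\lambda^d=1/\log(1/\beta)$.
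\end{remark}

\section{Bounded vector fields in the plane}

We show here that the unbounded field in Example~\ref{ex_plane} and the third dimension in Example~\ref{ex_holder} cannot both be avoided. The splitting of the plane according to the vanishing of $\det(V^1,V^2)$, and the identities for this determinant, are taken from \cite{RZ}. The new point is Step~3, which is a one-component version of the local invertibility theorem of \cite{HK}.

\begin{theorem}\label{thm_plane}
Let $V^1,V^2\in W^{1,1}_{\loc}\cap L^\infty(\R^2;\R^2)$ have bounded divergence, and let $[V^1,V^2]=0$ a.e. Assume that
\begin{equation}\label{eq_vmo}
\lim_{r\to0}\,\inf_{v\in\R^2}\frac1{r^2}\int_{B_r(x)}|V^1-v|\,dy=0\quad\text{for every $x\in\R^2$.}
\end{equation}
Then the flows commute. Condition \eqref{eq_vmo} holds if $V^1$ is continuous, or if $V^1\in W^{1,2}_{\loc}$.
\end{theorem}

\begin{proof}
The last assertion follows from the Poincar\'e inequality. We use the chain rule along trajectories: for $f\in W^{1,1}_{\loc}$, every $t$ and a.e.\ $x$,
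\[
f(F^i_t(x))-f(x)=\int_0^t(Df\,V^i)(F^i_\tau(x))\,d\tau.
\]
It is obtained by mollifying $f$ and using bounded compression (see also \cite{RST}).

\emph{Step 1: Invariant quantities.}
Since $DV^jV^i=DV^iV^j$, for a.e.\ $x$ both curves $t\mapsto V^j(F^i_t(x))$, $j=1,2$, solve the linear equation $\dot\xi=DV^i(F^i_t(x))\xi$, whose coefficient is locally integrable. So every linear relation between $V^1$ and $V^2$ is preserved by both flows. Moreover, $J:=\det(V^1,V^2)$ satisfies
\begin{equation}\label{eq_J}
J(F^i_t(x))=J(x)\exp\int_0^t\div V^i(F^i_\tau(x))\,d\tau.
\end{equation}
The product rule and \eqref{eq_bracket} give
\[
(\partial_2J,-\partial_1J)=V^1\div V^2-V^2\div V^1.
\]
Thus $J$ is Lipschitz and $V^i\cdot\nabla J=J\div V^i$. In particular $O:=\{J\neq0\}$ is open, and $\div(V^i/J)=0$ in $O$.

\emph{Step 2: The set $\{J=0\}$.}
The set $\{V^i=0\}$ is invariant under both flows, and $F^i$ is the identity on it, so the flows commute there. On the remaining part of $\{J=0\}$ we have $V^2=\lambda V^1$, where $\lambda\neq0$ is invariant under both flows. We claim that, for a.e.\ $x$ in this part,
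\begin{equation}\label{eq_timechange}
F^2_t(x)=F^1_{\lambda(x)t}(x)\quad\text{for all $t$.}
\end{equation}
The right-hand side is an integral curve of $V^2$. It has bounded compression on each invariant set $\{|\lambda|\le m\}$. Indeed, this is clear, with a uniform constant, when $\lambda$ is replaced by $\lfloor j\lambda\rfloor/j$, whose level sets are invariant and disjoint; and the bound passes to the limit $j\to\infty$. Uniqueness of $F^2$ gives \eqref{eq_timechange}.

For fixed $s$ and a.e.\ $x$ one has $F^i_r(F^i_s(x))=F^i_{r+s}(x)$ for all $r$, by continuity in $r$. Hence for a.e.\ $x$ in this part, with $\lambda=\lambda(x)$,
\[
F^2_t(F^1_s(x))=F^1_{s+\lambda t}(x)=F^2_{t+s/\lambda}(x)=F^1_s(F^2_t(x)).
\]

\emph{Step 3: Local coordinates in $O$.}
Since the fields $V^i/J$ are divergence free, the rows of the inverse of the matrix with columns $V^1$, $V^2$ are curl free. So near any $x_0\in O$ there is a Lipschitz map $f=(f_1,f_2)$ with $Df\,V^i=e_i$. It satisfies
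\[
\det Df=1/J,\qquad\nabla f_2=(-V^1_2,V^1_1)/J.
\]
Up to a reflection $f$ is a nonconstant quasiregular map, hence it is open \cite[Section~5.5]{AIM}. We show that it is injective near $x_0$.

Along some sequence $r\to0$ the maps $f^r(y):=(f(x_0+ry)-f(x_0))/r$ converge uniformly on $\bar B_1$, and weakly$^*$ in $W^{1,\infty}$, to a map $f^0$. By weak continuity of determinants, $\det Df^0=1/J(x_0)$. By \eqref{eq_vmo} and the continuity of $J$, the gradient of $f^0_2$ is constant. After a rotation of the variable $y$, therefore,
\[
f^0(y)=(c_1y_1+h(y_2),\,c_2y_2)\quad\text{with $c_1c_2\neq0$,}
\]
for some Lipschitz function $h$. This map is injective. Hence, for small $r$ in the sequence, $f^r$ has degree $\pm1$ on $B_1$ at all points of a disc $B_\eta$. Its Jacobian has constant sign, so by the area formula a.e.\ point of $B_\eta$ has exactly one preimage in $B_1$. Being open, $f^r$ is then injective on $B_1\cap(f^r)^{-1}(B_\eta)$, which is a neighbourhood of $0$.

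\emph{Step 4: Commutation in $O$.}
The fields are bounded. So for small $s',t'$ and a.e.\ $x$ near $x_0$, the paths defining $E_{s',t'}(x)$ stay where $f$ is injective. By the chain rule,
\[
f(F^2_{t'}(F^1_{s'}(x)))=f(x)+(s',t')=f(F^1_{s'}(F^2_{t'}(x))).
\]
Thus on any compact subset of $O$ we have $E_{s',t'}=0$ a.e., for all sufficiently small $s',t'$. Now fix $s,t>0$ and a compact set $K\subset O$. By \eqref{eq_J}, the points $F^2_\tau(F^1_\sigma(x))$ with $x\in K$, $0\le\sigma\le s$ and $0\le\tau\le t$ lie a.e.\ in one compact subset of $O$. Lemma~\ref{lm_swap} gives $E_{s,t}=0$ a.e.\ on $K$.
\end{proof}

If $\max\{p_1,p_2\}<2$, the bounded case of Example~\ref{ex_plane} is a counterexample. This completes the proof of the statements (a), (b) and (c) of the introduction.

\appendix

\section{The subdivision estimate}

This appendix contains the main tool, a pointwise bound for the defect of the mollified flows. It is an anisotropic form of the decomposition in \cite{BT}. We use the notation of Sections~\ref{sec_setting} and~\ref{sec_subdiv}.

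\begin{proposition}\label{prop_tree}
Let $0\le m<n$ and $\Lambda_\delta(s_n+t_n)\le1$. Then for every $x\in K$
\[
E^\delta_{s_m,t_m}(x)\le\exp\Big(1+\sum_{k=m}^{n-1}\max_{w\in\W_{m,k}}\Gamma_k(w(x))\Big)\,I(x),
\]
where
\[
I(x):=\sum_{w\in\W_{m,n}}\int_0^{s_n}\!\!\int_0^{t_n}\big|[V^1_\delta,V^2_\delta]\big|\big(F^{2,\delta}_\tau(F^{1,\delta}_\sigma(w(x)))\big)\,d\tau\,d\sigma.
\]
\end{proposition}

\begin{proof}
We omit $\delta$ and write $E_k:=E_{s_k,t_k}$. Every path below starts at $x$ and follows $V^1$ and $V^2$ for total times at most $s_m$ and $t_m$, so it stays in $U$.

Let $y=w(x)$ with $w\in\W_{m,k}$, and write $S:=S_k$, $T:=T_k$. Then
\[
E_k(y)=|TSSy-SSTy|\le|TS(Sy)-ST(Sy)|+|S(TSy)-S(STy)|.
\]
The first term is $E_{k+1}(Sy)$. By \eqref{eq_twopoint} and Gronwall's lemma, the second is at most $e^{\Gamma_k(y)}E_{k+1}(y)$. Summing over $w$, we get
\[
\sum_{w\in\W_{m,k}}E_k(w(x))\le\exp\Big(\max_{w\in\W_{m,k}}\Gamma_k(w(x))\Big)\sum_{w\in\W_{m,k+1}}E_{k+1}(w(x)).
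\]
We iterate this from $k=m$ to $k=n-1$.

It remains to bound $E_n$. The function $\xi(\tau):=DF^2_\tau(z)V^1(z)-V^1(F^2_\tau(z))$ vanishes at $\tau=0$ and solves
\[
\dot\xi=DV^2(F^2_\tau(z))\,\xi+[V^1,V^2](F^2_\tau(z)).
\]
Therefore, as long as the trajectory stays in $U$,
\begin{equation}\label{eq_push}
|DF^2_t(z)V^1(z)-V^1(F^2_t(z))|\le e^{t\sup_U|DV^2|}\int_0^t|[V^1,V^2]|(F^2_\tau(z))\,d\tau.
\end{equation}
The curve $\sigma\mapsto F^1_{s_n-\sigma}(F^2_{t_n}(F^1_\sigma(y)))$, $0\le\sigma\le s_n$, joins the two points whose distance is $E_n(y)$. Its velocity is $DF^1_{s_n-\sigma}$ applied to $\xi(t_n)$, computed with $z=F^1_\sigma(y)$. Hence
\[
E_n(y)\le e^{\Lambda_\delta(s_n+t_n)}\int_0^{s_n}\!\!\int_0^{t_n}|[V^1,V^2]|(F^2_\tau(F^1_\sigma(y)))\,d\tau\,d\sigma.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor_tree}
Suppose that the divergences are bounded, $\eps>0$ and $\Lambda_\delta(s_n+t_n)\le1$. Then $E^\delta_{s,t}\le\exp(1+9\eps n+\Sigma)\,I$ on $K$, where $\Sigma,I\ge0$ satisfy
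\begin{align*}
\int_KI\,dx&\le\vartheta\,st\,\|[V^1_\delta,V^2_\delta]\|_{L^1(U)},\\
\int_K\Sigma\,dx&\le9\vartheta\sum_{k=0}^{n-1}2^k\int\big[(s_kg^1-\eps)_++(t_kg^2-\eps)_+\big]\,dx.
\end{align*}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop_tree} with $m=0$, and put
\[
\Sigma:=\sum_{k=0}^{n-1}\sum_{w\in\W_{0,k}}(\Gamma_k\circ w-9\eps)_+.
\]
All the compositions of flows involved have total durations at most $s$ and $t$, so their Jacobians are at least $1/\vartheta$. Since $2^ns_nt_n=st$, this gives the bound for $I$.

Each of the nine terms of $\Gamma_k$ is the integral of $g^1_\delta$ over an arc of duration at most $s_k$, or of $g^2_\delta$ over an arc of duration at most $t_k$. By Jensen's inequality, its excess over $\eps$ is at most the average along the arc of $(s_kg^1_\delta-\eps)_+$, or of $(t_kg^2_\delta-\eps)_+$. Integrate in $x$, change variables, and use Jensen's inequality once more to remove the mollification.
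\end{proof}

\section{Auxiliary lemmata}

The first lemma is a commutator estimate of the type used in \cite{DL}.

\begin{lemma}\label{lm_bracket}
Let $R_\delta:=[V^1_\delta,V^2_\delta]-[V^1,V^2]_\delta$. If $1/r=1/p_1+1/p_2\le1$, then
\[
\|R_\delta\|_{L^r(U)}\le4\delta\,\|DV^1\|_{L^{p_1}(U')}\|DV^2\|_{L^{p_2}(U')}.
\]
If $U$ is a ball, $p_1,p_2\in(1,\infty)$ are conjugate and $DV^i\in L^{p_i,\infty}_{\loc}$, then $\|R_\delta\|_{L^1(U)}\lesssim\delta^{1/2}$.
\end{lemma}

\begin{proof}
The difference $(DV^2\,V^1)_\delta(x)-DV^2_\delta(x)V^1_\delta(x)$ equals
\[
\iint\rho_\delta(h)\rho_\delta(h')\,DV^2(x-h)\big(V^1(x-h)-V^1(x-h')\big)\,dh\,dh',
\]
and the same holds with the indices exchanged. H\"older's inequality gives the first claim.

For the second, $V^1\in W^{1,q}_{\loc}$ for all $1\le q<p_1$. By the Sobolev embedding, $V^1\in L^{\bar q}_{\loc}$ for some $\bar q>p_1$. Choose $q$ so close to $p_1$ that $1/a:=\frac12(1/q+1/\bar q)<1/p_1$. By interpolation, $V^1(\cdot+h)-V^1$ is $O(|h|^{1/2})$ in $L^a_{\loc}$. The exponent $a'$ conjugate to $a$ is less than $p_2$, so $DV^2\in L^{a'}_{\loc}$. We conclude again by H\"older's inequality.
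\end{proof}

\begin{lemma}\label{lm_compare}
Let $V^i\in W^{1,p_i}(U')$ with $1<p_i<\infty$. For $x\in K$, let $z$ be the path from $x$ that follows $F^1$ for a time $s'\le s$ and then $F^2$ for a time $t'\le t$, or the same in the opposite order. Let $z_\delta$ be the corresponding path of the mollified flows. Denote by $V$ and $g$ the field in use at time $\tau$ and its function $g^i$. Then for a.e.\ $x\in K$
\[
\sup_\tau|z-z_\delta|\le\exp\Big(\int g_\delta(z_\delta)\,d\tau+\int g_\delta(z)\,d\tau\Big)\int|V-V_\delta|(z)\,d\tau.
\]
Each integral is a sum of two terms, one for each $V^i$. In $L^{p_i}(K)$, the terms of the second integral are $\lesssim\|DV^i\|_{L^{p_i}(U')}$, and those of the third are $\lesssim\delta\|DV^i\|_{L^{p_i}(U')}$. If the divergences are bounded, the first integral obeys the same bound as the second.
\end{lemma}

\begin{proof}
By \eqref{eq_twopoint} for $V_\delta$,
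\[
|\dot z-\dot z_\delta|\le|V-V_\delta|(z)+(g_\delta(z)+g_\delta(z_\delta))|z-z_\delta|.
\]
Apply Gronwall's lemma. The norm bounds follow from Minkowski's inequality and bounded compression.
\end{proof}

\begin{lemma}\label{lm_swap}
Let $s=as'$ and $t=bt'$ with $a,b\in\N$. For a.e.\ $x$, if $E_{s',t'}$ vanishes at all the points $F^2_{jt'}(F^1_{is'}(x))$ with $0\le i<a$ and $0\le j<b$, then $E_{s,t}(x)=0$.
\end{lemma}

\begin{proof}
Put $S:=F^1_{s'}$ and $T:=F^2_{t'}$. By the group property, the hypothesis says that $ST=TS$ at the points $T^jS^ix$. Induction on $j$ gives $ST^jS^ix=T^jS^{i+1}x$ for $j\le b$ and $i<a$. Induction on $i$ then gives $S^aT^bx=T^bS^ax$.
\end{proof}

The last lemma provides the folding map used in Example~\ref{ex_holder}.

\begin{lemma}\label{lm_tube}
There is an absolute constant $Q\ge1$ with the following property. For every $A>0$ there are arbitrarily small $\mu>0$ for which one can find $N\in\N$, $\ell\in(0,\mu^A]$ and a smooth diffeomorphism $\phi$ of $\R^3$ such that
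\begin{itemize}
\item[(i)] $\phi$ preserves volume, commutes with the translation by $e_3$, and is the identity on a neighbourhood of $\{|w|\ge1\}$;
\item[(ii)] the map $\psi:=\phi\circ\Xi$, where $\Xi(w,z):=(\mu w,z/N)$, satisfies $|D\psi|\le Q\ell$ and $|(D\psi)^{-1}|\le Q/\ell$ on $\{|w|\le1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
All implicit constants in this proof are absolute.

\emph{Step 1: A long curve.}
Let $n$ be a large multiple of $4$. Consider the path in the lattice $n^{-1}\Z^3$ which visits row by row all the lattice points of the square $[0,1/4]^2$ in a horizontal layer, steps up to the next layer, visits its points in the reverse order, and so on in both directions. Round off each corner with a copy, scaled by $1/n$, of one fixed smooth convex planar arc. We obtain an embedded curve $\gamma$, parametrized by arclength, such that
\[
\gamma(\sigma+L)=\gamma(\sigma)+e_3,\qquad\gamma'\cdot e_3\ge0,\qquad|\gamma''|\lesssim n,\qquad|\gamma'''|\lesssim n^2,
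\]
where $L$ is comparable to $n^2$. Its normal discs of radius $c/n$ are pairwise disjoint for an absolute $c>0$, because after a dilation by $n$ only finitely many local configurations occur.

\emph{Step 2: A volume preserving tube.}
For a unit vector $v$ with $v\cdot e_3\ge0$, let $R(v)$ be the rotation of least angle taking $e_3$ to $v$. It depends smoothly on $v$. The map
\begin{equation}\label{eq_tube}
(y,\sigma)\mapsto\gamma(\sigma)+R(\gamma'(\sigma))(y_1,y_2,0)
\end{equation}
has Jacobian $1-k_1y_1-k_2y_2$, where $k_j:=\gamma''\cdot R(\gamma')e_j$. Note that $|k_j|\lesssim n$ and $|k_j'|\lesssim n^2$. The change of variables
\[
u_1:=y_1-\tfrac12k_1y_1^2-k_2y_1y_2,\qquad u_2:=y_2
\]
has the same Jacobian. After decreasing $c$, the map \eqref{eq_tube}, written in the variables $(u,\sigma)$, is therefore an embedding $\Psi$ of $\{|u|\le c/n\}\times\R$ into $\{|w|<1\}$. It satisfies
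\[
\det D\Psi=1,\qquad|D\Psi|\le Q,\qquad|(D\Psi)^{-1}|\le Q,
\]
with $Q$ absolute.

Given a small $\mu_1>0$, take $n$ large and $N\in\N$ with $\mu:=L^{3/2}/N\in[\mu_1/2,\mu_1]$. Put $\ell:=L/N=\mu/\sqrt L$. Then $2\ell\le c/n$ if $\mu_1$ is below an absolute constant, and $\ell\le\mu^A$ if $n$ is large enough. The embedding
\[
\iota(w,z):=\Psi(\ell w/\mu,Lz),\qquad|w|\le2\mu,
\]
has Jacobian $1$ and commutes with the translation by $e_3$. Moreover $\iota(\Xi(w,z))=\Psi(\ell w,\ell z)$. Thus (ii) holds for any $\phi$ that equals $\iota$ on $\{|w|\le\mu\}$, up to a translation.

\emph{Step 3: Extension.}
We work in the open solid torus $\{|w|<1\}\times(\R/\Z)$. There $\iota$ is isotopic, through embeddings, to the inclusion of $\{|w|\le2\mu\}$. To see this, first shrink the radius of the tube, and deform the variables $u$ into $y$ by letting the coefficients $k_j$ go to zero. Then move the core through the curves
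\[
\gamma_\tau(\sigma):=(1-\tau)\gamma(\sigma)+\tau\sigma e_3/L,\qquad0\le\tau\le1,
\]
using the frames $R(\gamma_\tau'/|\gamma_\tau'|)$. These curves are embedded, since for $\tau>0$ their third coordinate is strictly increasing, with positive derivative. By compactness, the tubes around them are embedded if the radius is small enough. At $\tau=1$ the tube is straight, and we restore its radius.

By the isotopy extension theorem \cite[Chapter~8]{Hir}, $\iota$ extends to a compactly supported diffeomorphism $\phi_0$ of the solid torus, isotopic to the identity. Let $\Omega$ be the volume form. Then $\phi_0^*\Omega-\Omega$ has zero integral, and has compact support in the connected shell $\{\mu<|w|<1\}\times(\R/\Z)$. It is thus the differential of a form compactly supported in the shell. Moser's argument \cite{Mos} yields a compactly supported diffeomorphism $\phi_1$ of the shell with $\phi_1^*\phi_0^*\Omega=\Omega$. Extend $\phi_0$ and $\phi_1$ by the identity, and let $\phi$ be the lift of $\phi_0\circ\phi_1$ to $\R^3$ that is the identity on $\{|w|\ge1\}$.
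\end{proof}

\end{document}
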